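\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbf K}
\newcommand{\N}{\mathbf N}
\newcommand{\A}{\mathcal A}
\newcommand{\Poin}{\operatorname{Poin}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\w}{{\textstyle\bigwedge}}

\begin{document}
\title{Reciprocals of linear forms twisted by a master function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C(\Delta)$ be the algebra generated by the reciprocals of a finite
set $\Delta$ of linear forms. Terao found its Poincar\'e series and its
minimal generators over the ring of constant coefficient differential
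operators. We extend his theorems to the modules
$C(\Delta)\prod_{\alpha\in\Delta}\alpha^{\lambda_\alpha}$ with arbitrary
weights $\lambda_\alpha$. A determinant formula gives the exact set of
weights for which Terao's generators still generate. We bound all graded
Betti numbers for all weights. The bound is attained for nonresonant
weights, where the module is free, and for large positive weights, where
the Betti numbers are expressed by the cohomology of local systems. We
also show that no formula in terms of the intersection lattice and the
weights holds in general.

\noindent
{\it Mathematics Subject Classification (2020): 32S22, 13D02, 13N10, 52C35}
\end{abstract}

\section{Introduction and main results}

Throughout, $\K$ is a field of characteristic zero, $V$ is a $\K$-vector
space of dimension $\ell\ge1$, and $\N=\{0,1,2,\dots\}$. We fix a finite
set $\Delta\subset V^*$ of pairwise nonproportional nonzero linear forms.
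After passing to a quotient of $V$, we may suppose that $\Delta$ spans
$V^*$. The Orlik--Terao algebra is
$C=C(\Delta)=\K[1/\alpha\mid\alpha\in\Delta]$, with $\deg(1/\alpha)=1$.
We write $\partial(V)$ for the graded polynomial ring generated by the
directional derivatives $\partial_v$ $(v\in V)$, and $\partial(V)_+$ for
the ideal they generate.

\begin{definition}
For weights $\lambda=(\lambda_\alpha)\in\K^\Delta$, let
$C^\lambda=C^\lambda(\Delta)$ be the graded $\partial(V)$-module with
underlying space $C$ on which $\partial_v$ acts as
\[
\nabla_v=\partial_v+\theta_v,\qquad
\theta_v=\sum_{\alpha\in\Delta}\lambda_\alpha\frac{\alpha(v)}{\alpha}.
\]
\end{definition}

Thus $C^\lambda$ is the space $C\cdot\Phi$ with ordinary differentiation,
where $\Phi=\prod\alpha^{\lambda_\alpha}$ is the master function. The
quotient $C^\lambda/\partial(V)_+C^\lambda$ describes the integrands
$f\Phi$, $f\in C$, modulo integration by parts inside $C\cdot\Phi$.

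Let $L$ be the intersection lattice of the arrangement
$\A=\{\ker\alpha\mid\alpha\in\Delta\}$, ordered by reverse inclusion. Its
elements are called flats. Let $\mu$ be its M\"obius function and put
$\mu(X)=\mu(V,X)$. For $X\in L$ let $X^\perp\subseteq V^*$ be the
annihilator, and set
\[
r(X)=\dim X^\perp,\qquad \Delta_X=\Delta\cap X^\perp,\qquad
\lambda_X=\sum_{\alpha\in\Delta_X}\lambda_\alpha .
\]
Let $C_X$ be the span of the fractions $1/(\alpha_1\cdots\alpha_p)$ for
which $\alpha_1,\dots,\alpha_p\in\Delta$ span $X^\perp$. Let $AO_X$ be its
part of lowest degree $r(X)$, and put $AO=\bigoplus_X AO_X$. Building on
Brion--Vergne \cite{BV} and Orlik--Terao \cite{OT2}, Terao
\cite[Propositions 2.1--2.3]{Te} showed that
\begin{equation}\label{known}
C=\bigoplus_{X\in L}C_X,\qquad
\partial(V/X)\otimes AO_X\xrightarrow{\ \sim\ }C_X,\qquad
\dim AO_X=|\mu(X)|,
\end{equation}
for the ordinary action. His main theorems \cite[Theorems 1.3, 1.4]{Te}
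state that a basis of $AO$ generates $C^0$ minimally, and that
$\Poin(C,t)=\Poin(\A,t/(1-t))$.

The second theorem has been extended to all characteristics
\cite{PS,Be} and to all regular functions on the complement \cite{HT}.
More recently, the vanishing theorems of Eur, Fink and Larson \cite{EFL}
show that the span of the Laurent monomials in $\Delta$ indexed by any
generalized permutohedron has a combinatorial dimension. These works do
not consider the twisted action. For $\lambda\ne0$ the subspaces $C_X$ are
in general no longer submodules, and only the following subquotients
remain.

\begin{definition}
Let $C_X^\lambda$ be the $\partial(V/X)$-module with underlying space
$C_X$ on which $\partial_v$ acts as
$\partial_v+\sum_{\alpha\in\Delta_X}\lambda_\alpha\alpha(v)/\alpha$. Let
\[
\kappa^\lambda_X:\partial(V/X)\otimes AO_X\longrightarrow C_X^\lambda
\]
be the action map, and $\kappa^\lambda_{X,k}$ its component of degree
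$r(X)+k$.
\end{definition}

Crapo's invariant is $\beta(X)=(-1)^{r(X)}\sum_{Y\le X}r(Y)\mu(Y)$. It is
nonnegative, and it is positive exactly when $\Delta_X$ is nonempty and
indecomposable \cite{Cr}. Such a flat is called {\bf dense} \cite{STV}.
Put $\omega=\sum_\alpha\lambda_\alpha\,d\alpha/\alpha$.

\begin{theorem}\label{gen}
The following conditions are equivalent:

(1) $\lambda_X$ is not a positive integer for any dense flat $X$,

(2) $\kappa_X^\lambda$ is bijective for every $X\in L$,

(3) $AO$ generates the $\partial(V)$-module $C^\lambda$.

\noindent
When they hold, $C^\lambda/\partial(V)_+C^\lambda\simeq AO/R^\lambda$,
where
\[
R^\lambda=\operatorname{span}\{\theta_v\phi\mid
X\in L,\ v\in X,\ \phi\in AO_X\}.
\]
Moreover $\Tor^{\partial(V)}_i(\K,C^\lambda)\simeq
H^{\ell-i}(E,\omega\wedge)$ for all $i$, where $E$ is the
finite-dimensional algebra of forms generated by all $d\alpha/\alpha$ and
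$d\alpha$.
\end{theorem}

Since $R^0=0$, the case $\lambda=0$ is Terao's description of the minimal
generators. The equivalence of (1) and (2) comes from an exact formula.

\begin{theorem}\label{det}
Let $X\in L$ with $r=r(X)\ge1$, and let $k\in\N$. Then
\[
\det\bigl((\kappa^0_{X,k})^{-1}\kappa^\lambda_{X,k}\bigr)
=\prod_{j=1}^k\ \prod_{Y\le X}
\Bigl(1-\frac{\lambda_Y}{j}\Bigr)^{\beta(Y)\,|\mu(Y,X)|\binom{k-j+r-1}{r-1}}.
\]
\end{theorem}

We now allow arbitrary weights and consider all graded Betti numbers:
\[
P^\lambda(q,t)=\sum_{i,k}\dim\Tor_i^{\partial(V)}(\K,C^\lambda)_k\;q^it^k .
\]
The series $P^\lambda(0,t)$ counts minimal generators, and
$P^\lambda(-1,t)=(1-t)^\ell\Poin(C,t)$. Two polynomials attached to a flat
$X$ enter the answer. The first is
\[
h_X(t)=\sum_{Y\ge X}|\mu(X,Y)|\,t^{r(Y)-r(X)}(1-t)^{\dim Y}.
\]
For the second, let $B(X)$ be the algebra of forms generated by $1/\alpha$
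and $d\alpha/\alpha$ for $\alpha\in\Delta_X$. Give it the differential
$d+\omega_X\wedge$, where
$\omega_X=\sum_{\alpha\in\Delta_X}\lambda_\alpha\,d\alpha/\alpha$. The
products of generators with exactly $j$ factors of the type $1/\alpha$
span a finite-dimensional subcomplex $B(X)_j$. For $\lambda_X\in\N$ put
\[
b_X(q)=\sum_p\dim H^p\bigl(B(X)_{\lambda_X}\bigr)\,q^{r(X)-p}.
\]
Finally, let $M_X\subseteq V/X$ be the complement of the hyperplanes of
$\Delta_X$, and let $H^p(M_X,\lambda)$ be its algebraic de Rham cohomology
for $d+\omega_X\wedge$. Over $\mathbf C$ this is the cohomology of a rank
one local system \cite{De}.

\begin{theorem}\label{betti}
Put
\[
U^\lambda(q,t)=\sum_{X\in L,\ \lambda_X\in\N}
t^{\lambda_X+r(X)}\,h_X(t)\,b_X(q).
\]

(1) For every $\lambda$, the difference $U^\lambda-P^\lambda$ is $1+q$
times a polynomial with nonnegative coefficients. In particular,
$C^\lambda$ is finitely generated.

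(2) Suppose that
\begin{equation}\label{sep}
\lambda_Y+r(Y)\ge\lambda_X+\ell
\quad\text{whenever $X<Y$ and $\lambda_X,\lambda_Y\in\N$.}
\end{equation}
Then $P^\lambda=U^\lambda$, and
$b_X(q)=\sum_p\dim H^p(M_X,\lambda)\,q^{r(X)-p}$ whenever $\lambda_X\in\N$.
\end{theorem}

At $q=-1$ only the term $h_V(t)$ survives, and (1) becomes Terao's formula
for $\Poin(C,t)$. The first corollary shows that the numerator $h_V(t)$ of
that formula counts the elements of a basis.

\begin{corollary}\label{free}
If no dense flat has its weight in $\N$, then $C^\lambda$ is a free
$\partial(V)$-module. Any homogeneous basis of a graded complement of
$R^\lambda$ in $AO$ is a free basis, and its degrees are enumerated by
\[
h_V(t)=(1-t)^\ell\Poin(\A,t/(1-t)).
\]
Conversely, if $C^\lambda(\Delta_X)$ is free over $\partial(V/X)$ for
every $X$, then no dense flat has its weight in $\N$.
\end{corollary}

\begin{corollary}\label{large}
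The conclusions of Theorem~\ref{betti}(2) hold if $\K=\mathbf C$ and
$\operatorname{Re}\lambda_\alpha>\ell-2$ for all $\alpha$. Over any $\K$,
if all weights are integers $\ge\ell-1$, then
\[
P^\lambda(q,t)=\sum_{Y\le X}
|\mu(Y)|\,q^{r(X)-r(Y)}\,t^{\lambda_X+r(X)}h_X(t),
\]
and $C^\lambda$ has $\sum_X|\mu(X)\,\mu(X,\{0\})|$ minimal generators.
\end{corollary}

One would like a combinatorial formula, such as Terao's, for every
$\lambda$. There is none, even under the conditions of Theorem~\ref{gen}.
Also, the strict inequality in Corollary~\ref{large} cannot be made weak.

\begin{theorem}\label{no}
Let $\ell=3$ and $|\Delta|=6$. The number of minimal generators of
$C^\lambda$ of degree two is not determined by $L$ and $\lambda$. This
happens

(1) for weights satisfying the conditions of Theorem~\ref{gen}, and

(2) for generic arrangements with all weights equal to $1=\ell-2$.
\end{theorem}

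Several earlier works are close to ours. Condition (1) of
Theorem~\ref{gen} is the nonresonance condition of
Esnault--Schechtman--Viehweg \cite{ESV} and Schechtman--Terao--Varchenko
\cite{STV}. Khoroshkin and Varchenko \cite{KV} describe nonresonant direct
images as modules over the full Weyl algebra, by generators attached to
flats and relations resembling $R^\lambda$. McBreen and Proudfoot
\cite[Appendix A]{MP} give a spanning set in the commutative situation,
where linear elements of $C$ act by multiplication. Products over dense
flats occur in the determinants of hypergeometric period matrices; see
\cite{MTV}.

Our proofs rest on (\ref{known}) and on the algebra $B(X)$, which was
studied by Kriz \cite{Kr}. We apply to it the classical Euler homotopy, as
Bath \cite{Ba} does for logarithmic forms. The homology computation in
Proposition~\ref{inj} is a form of a theorem of Everitt and Turner
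\cite{ET}.

\section{Proofs}

Let $\Omega=C\otimes\w V^*$ be the space of differential forms with
coefficients in $C$, with differential $\nabla=d+\omega\wedge$. A $p$-form
with coefficients of degree $k$ is said to have {\bf level} $k-p$. The
differential preserves the level, which we indicate by a subscript $j$.
When necessary, the weights are shown as a superscript. Since $\Omega$ is
the Koszul complex of $C^\lambda$,
\begin{equation}\label{koszul}
H^p(\Omega_j)\simeq\Tor^{\partial(V)}_{\ell-p}(\K,C^\lambda)_{\ell+j}.
\end{equation}
We have $C_XC_Y\subseteq C_{X\cap Y}$, so
$\nabla_vC_X\subseteq\bigoplus_{Y\ge X}C_Y$. Hence a linear extension of
the order on $L$ gives a filtration of $C^\lambda$ with successive
quotients $C_X^\lambda$. We call it the {\bf filtration by flats}.

Put $B_Y=C_Y\otimes\w Y^\perp$. Then
\[
B(X)=\bigoplus_{Y\le X}B_Y .
\]
Indeed, the right side is an algebra containing the generators of $B(X)$.
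Conversely, let $\phi\in C_Y$ be a monomial, and choose a basis
$\alpha_1,\dots,\alpha_r$ of $Y^\perp$ among the factors of its
denominator. Each form $\phi\,d\alpha_{i_1}\wedge\dots\wedge d\alpha_{i_p}$
is then a product of generators.

The algebra $B=B(\{0\})$ is a subcomplex of $\Omega$ with no elements of
negative level, and $B(X)$ is a quotient complex of $B$. The filtration by
flats of $B(X)$ has quotients $B_Y$ $(Y\le X)$, where $B_Y$ is now the
Koszul complex of $C^\lambda_Y$ over $\partial(V/Y)$.

\begin{proposition}\label{euler}
Let $X\ne V$ and $j\in\N$. Then $B(X)_j$ is the mapping cone of the scalar
$\lambda_X-j$ on a complex $\bar B$ of Euler characteristic
$(-1)^{r(X)-1}\beta(X)$. More precisely, there is a decomposition
$B(X)_j=\bar B\oplus\sigma\bar B$, independent of $\lambda$, in which
$\sigma$ has degree one and is injective on $\bar B$, and
\[
\nabla b=\bar\nabla b+(\lambda_X-j)\,\sigma b,\qquad
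\nabla\sigma b=-\sigma\bar\nabla b\qquad(b\in\bar B).
\]
\end{proposition}

\begin{proof}
Let $\iota$ be contraction with the Euler vector field. It preserves
$B(X)_j$, because $\iota(1/\alpha)=0$ and $\iota(d\alpha/\alpha)=1$. Let
$\sigma$ be left multiplication by $d\alpha/\alpha$ for one
$\alpha\in\Delta_X$. We have $\iota^2=\sigma^2=0$ and, using Cartan's
formula for the last identity,
\[
\iota\sigma+\sigma\iota=1,\qquad \nabla\sigma+\sigma\nabla=0,\qquad
\nabla\iota+\iota\nabla=\lambda_X-j .
\]
So $\bar B=\ker\iota$ and $\bar\nabla=\nabla-(\lambda_X-j)\sigma$ give the
decomposition. It follows from the decomposition that
$\sum_p(-1)^pp\dim B(X)_j^p=-\chi(\bar B)$. For $r=r(Y)\ge1$,
(\ref{known}) gives
\[
\sum_p(-1)^pp\dim B_{Y,j}^p
=|\mu(Y)|\sum_{p=1}^r(-1)^pr\binom{r-1}{p-1}\binom{p+j-1}{r-1}
=r\mu(Y).
\]
The last step takes the $(r-1)$-st finite difference of a polynomial of
degree $r-1$ in $p$. Summing over $Y\le X$ gives
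$-\chi(\bar B)=(-1)^{r(X)}\beta(X)$.
\end{proof}

Thus $B(X)_j$ is acyclic unless $j=\lambda_X$. This also holds for
$B(V)=\K$. By induction on $X$ and the filtration by flats,
\begin{equation}\label{acyclic}
B_{X,j}\text{ is acyclic if }\lambda_Y\ne j\text{ for all }Y\le X .
\end{equation}

\medskip
\noindent
{\em Proof of Theorem~\ref{det}.}
Regard the weights as indeterminates and work over $\K(\lambda)$. All
bases are chosen over $\K$, and $\doteq$ means equality up to a factor in
$\K^\times$. Let $\tau$ denote the determinant of a based acyclic complex
\cite[Appendix A]{GKZ}, normalized to be $(\det f)^{(-1)^p}$ on a two-term
complex $f:D^{p-1}\to D^p$. It is multiplicative in filtrations. An
isomorphism of complexes $g:D\to D'$ gives
$\tau(D')=\tau(D)\prod_p(\det g^p)^{(-1)^p}$.

Let $j\ge1$. By (\ref{acyclic}) all $B_{Y,j}$ are acyclic. Filter the cone
in Proposition~\ref{euler} by the degree in $\bar B$. We obtain, for every
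flat $Z$,
\[
\prod_{Y\le Z}\tau(B_{Y,j})\doteq\tau(B(Z)_j)
\doteq(j-\lambda_Z)^{(-1)^{r(Z)}\beta(Z)} .
\]
Since $\mu(Y,X)$ has sign $(-1)^{r(X)-r(Y)}$, M\"obius inversion yields
\[
\tau_j:=\tau(B_{X,j})^{(-1)^r}\doteq
\prod_{Y\le X}(j-\lambda_Y)^{\beta(Y)|\mu(Y,X)|}.
\]

Let $D_k$ be the determinant in the theorem, and put $D_k=1$ for $k<0$.
Each $D_k$ is a polynomial with value $1$ at $\lambda=0$, and $D_0=1$.
Therefore $\kappa_X^\lambda$ is an isomorphism over $\K(\lambda)$. It
carries the Koszul complex of the free module $\partial(V/X)\otimes AO_X$,
which does not depend on $\lambda$, onto $B_X$. In level $j$ and form
degree $r-i$, this map consists of $\binom ri$ copies of
$\kappa^\lambda_{X,j-i}$. Hence
\[
\tau_j\doteq\prod_{i=0}^rD_{j-i}^{(-1)^i\binom ri}.
\]
Inverting the series $(1-t)^r$ gives
$D_k\doteq\prod_{j=1}^k\tau_j^{\binom{k-j+r-1}{r-1}}$. The value at
$\lambda=0$ fixes the constant. \qed

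\bigskip
\noindent
{\em Proof of Theorem~\ref{gen}.}
Conditions (1) and (2) are equivalent by Theorem~\ref{det}. Put
\[
E_X=AO_X\otimes\bigl(\w^{r(X)}X^\perp\wedge\w V^*\bigr).
\]
Then $E=\bigoplus_XE_X$, and $E$ is a subcomplex of $\Omega$ on which
$\nabla=\omega\wedge$. All its elements have level $\le0$.

The Koszul complex of $C_X^\lambda$ over $\partial(V)$ is
$C_X\otimes\w V^*\simeq B_X\otimes\w X^*$, with zero differential on the
second factor. If $\kappa_X^\lambda$ is bijective, the cohomology of $B_X$
is $AO_X\otimes\w^{r(X)}X^\perp$. In that case $E_X$, with zero
differential, maps quasi-isomorphically to $C_X\otimes\w V^*$.

Assume (2). The filtration by flats shows that $E\to\Omega$ is a
quasi-isomorphism, which proves the assertion about $\Tor$. Let $\eta$ be a
constant volume form. Then $E^\ell=AO\cdot\eta$. The space $E^{\ell-1}$ is
spanned by the forms $\phi\,\iota_v\eta$ with $\phi\in AO_X$ and $v\in X$,
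and $\omega\wedge\phi\,\iota_v\eta=\theta_v\phi\,\eta$. So
$C^\lambda/\partial(V)_+C^\lambda\simeq AO/R^\lambda$. The graded Nakayama
lemma gives (3).

Now assume that (2) fails, and choose $X$ minimal such that
$\kappa^\lambda_X$ is not bijective. The module $C^\lambda(\Delta_X)$ is a
quotient of $C^\lambda$, so in disproving (3) we may take $X=\{0\}$. The
components of $\kappa_X^\lambda$ are square matrices, so one of them is not
surjective. Hence $H^\ell(B_{X,j})\ne0$ for some $j\ge1$. For $Y<X$, the
complex $C_Y\otimes\w V^*$ has no cohomology of positive level. Therefore
$H^\ell(\Omega_j)\ne0$, and $C^\lambda$ needs a generator of degree
$\ell+j$. Since $AO$ lies in degrees $\le\ell$, condition (3) fails. \qed

\bigskip

The next two propositions prepare for Theorem~\ref{betti}. By a
{\bf diagram} we mean a covariant functor from the poset $L$ to
finite-dimensional vector spaces. Let $I_X$ be the diagram equal to $\K$
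on $\{Y\mid Y\le X\}$, with identity maps, and zero elsewhere. Let
$\Lambda^m$ be the diagram $Y\mapsto\w^mY^*$, with the restriction maps.

\begin{proposition}\label{inj}
For $0\le m\le\ell$ there is an exact sequence of diagrams
\[
0\to\Lambda^m\to J_m^0\to\dots\to J_m^{\ell-m}\to0,\qquad
J^i_m=\bigoplus_{\dim X=m+i}I_X\otimes T_X^m,
\]
where $T^m_X$ is a vector space whose dimension is the coefficient of
$t^{\dim X-m}$ in $h_X(t)$.
\end{proposition}

\begin{proof}
Diagrams are modules over the incidence algebra of $L$, and $I_X$ is the
injective hull of the simple diagram $S_X$ supported at $X$. In a minimal
injective resolution of $\Lambda^m$, the multiplicity of $I_X$ in the
$i$-th term is $\dim\Ext^i(S_X,\Lambda^m)$.

Let $A=\bigoplus_{Y\ge X}A_Y$ be the Orlik--Solomon algebra of the
restriction of $\A$ to $X$, with its usual boundary map. For $Z>X$ the
complex $\bigoplus_{X\le Y\le Z}A_Y$ is acyclic \cite[Lemma 3.13]{OT1}. As
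$Z$ varies, these complexes therefore form a projective resolution of
$S_X$. Consequently $\Ext^i(S_X,\Lambda^m)$ is dual to the $i$-th homology
of
\[
D=\bigoplus_{Y\ge X}A_Y\otimes\w^mY\ \subseteq\ A\otimes\w^mX .
\]

We claim that, for any essential arrangement in a space of dimension $n$,
the complex $D$ has homology only in degree $n-m$. Suppose first that the
arrangement is Boolean. The sum of the complexes $D$ over all $m$ is then a
tensor product of $n$ copies of the one-dimensional case. Its homology is
one-dimensional and occurs for $m=n$ in degree zero.

Otherwise, some hyperplane can be deleted so that the arrangement stays
essential. The deletion--restriction sequence $0\to A'\to A\to A''\to0$
\cite[Theorem 3.65]{OT1} respects the grading by subspaces $Y$ and commutes
with the boundary up to sign. It gives exact sequences
\[
0\to D'_i\to D_i\to D''_{i-1}\to0,
\]
and the claim follows by induction on the number of hyperplanes.

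The dimension of the remaining homology group is the signed Euler
characteristic. With $n=\dim X$, this is
\[
\sum_{Y\ge X}(-1)^{\dim Y-m}|\mu(X,Y)|\binom{\dim Y}{m},
\]
which is the coefficient of $t^{n-m}$ in $h_X(t)$.
\end{proof}

Put $Q_X=\prod_{\alpha\in\Delta_X}\alpha$. For $j=0$, the last assertion
of the next proposition is a form of the theorem of \cite{ESV}.

\begin{proposition}\label{shift}
Suppose that $\lambda_X=j\in\N$ and that $\lambda_Y-j$ is not a positive
integer for any $Y\le X$. Let $N\in\N$, and let $\lambda'$ be obtained by
adding $N$ to the weight of each form in $\Delta_X$. Then multiplication by
$Q_X^{-N}$ is a quasi-isomorphism
\[
B^\lambda(X)_j\longrightarrow B^{\lambda'}(X)_{j+N|\Delta_X|}.
\]
Moreover $H^p(B^\lambda(X)_j)\simeq H^p(M_X,\lambda)$.
\end{proposition}

\begin{proof}
We may take $X=\{0\}$. Fix $\alpha\in\Delta$, and let $\lambda^+$ be
obtained by adding $1$ to $\lambda_\alpha$. Multiplication by $1/\alpha$ is
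an injective chain map $B^\lambda_j\to B^{\lambda^+}_{j+1}$. We show that
its cokernel is acyclic.

Let $B''$ be the sum of the $B_Z$ with $\alpha\in\Delta_Z$, and $B'$ the
sum of the other summands. Then $B''$ is a subcomplex of $B^{\lambda^+}$,
and we identify $B'$ with the quotient. For $\alpha\in\Delta_Z$ we have
\[
C_Z=\alpha^{-1}\Bigl(C_Z\oplus\bigoplus_YC_Y\Bigr),
\]
where $Y$ runs over the flats with $\alpha\notin\Delta_Y$ and
$Y\cap\ker\alpha=Z$. To see the inclusion $\subseteq$, multiply a monomial
of $C_Z$ by $\alpha$ and express $\alpha$ linearly in the factors of its
denominator. For each such $Y$ we have
$\w Z^\perp=\w Y^\perp\oplus(d\alpha\wedge\w Y^\perp)$. With
$\sigma=(d\alpha/\alpha)\wedge$, it follows that
\[
B''=\alpha^{-1}B\oplus\sigma B',
\]
and that $\sigma$ is injective on $B'$. In particular
$\sigma B''\subseteq\alpha^{-1}B$. Since $\sigma$ anticommutes with
$\nabla$, it identifies a shift of the complex $B'$ with
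$B''/\alpha^{-1}B$.

The cokernel is therefore an extension of $B'_{j+1}$ by a shift of
$B'_{j+1}$. This complex is filtered by the $B_{Y,j+1}$ with
$\alpha\notin\Delta_Y$. The weights $\lambda^+$ and $\lambda$ agree on
these $\Delta_Y$, so all the $B_{Y,j+1}$ are acyclic by (\ref{acyclic}).

The pair $(\lambda^+,j+1)$ again satisfies the hypothesis, because
$\lambda_Y^+-(j+1)$ equals $\lambda_Y-j$ or $\lambda_Y-j-1$. Iteration
proves the first assertion.

The spaces $Q_X^NB_{j+N|\Delta|}$ form an increasing sequence of
subcomplexes of the twisted de Rham complex of $M_X$, and we have just
shown that the inclusions are quasi-isomorphisms. Their union consists of
all forms that are homogeneous of degree $-j$. The other homogeneous
components are acyclic by Cartan's formula. This proves the second
assertion.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{betti}.}
(1) For a diagram $G$, put $B\otimes G=\bigoplus_YB_Y\otimes G(Y)$.
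Suppose that a linear map $f:B\to B$ has components $f_{ZY}:B_Y\to B_Z$
which vanish unless $Y\le Z$. It induces the map
$\sum f_{ZY}\otimes G(Y\to Z)$ on $B\otimes G$. This construction respects
composition and is natural in $G$. Taking $f=\nabla$, we get an exact
functor $G\mapsto B\otimes G$ from diagrams to complexes, and
$B\otimes I_X=B(X)$.

Filter $\Omega$ by the subcomplexes
\[
F_m=B\wedge\w^{\le m}V^*
=\bigoplus_YC_Y\otimes\bigl(\w Y^\perp\wedge\w^{\le m}V^*\bigr)
\qquad(0\le m\le\ell).
\]
Since $V^*/Y^\perp=Y^*$ and constant forms are closed, the product
$b\otimes\zeta\mapsto b\wedge\zeta$ gives an isomorphism of complexes
\[
(B\otimes\Lambda^m)_{j+m}\simeq(F_m/F_{m-1})_j ,
\]
which raises the form degree by $m$. By Proposition~\ref{inj}, the left
side is quasi-isomorphic to the total complex of
$(B\otimes J_m^\bullet)_{j+m}$. That complex has a filtration with
quotients
\begin{equation}\label{layer}
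\bigoplus_{\dim X=m+i}B(X)_{j+m}\otimes T^m_X .
\end{equation}
We call these the {\bf layers} of $\Omega_j$. They are indexed by the
pairs $(m,i)$.

The summand of $X$ in (\ref{layer}) is acyclic unless
$\lambda_X=j+m\in\N$. In that case a class in $H^p(B(X)_{j+m})$ lies in
total degree $p+m+i=p+\dim X$. By (\ref{koszul}) it corresponds to the
monomial
\[
q^{\ell-p-\dim X}\,t^{\ell+j}=q^{r(X)-p}\,t^{\lambda_X+r(X)+i}.
\]
As $\dim T_X^m$ is the coefficient of $t^i$ in $h_X$, the cohomology of
all the layers is enumerated by $U^\lambda$. In the long exact sequences of
the two filtrations, classes cancel only in pairs of adjacent degrees. This
proves (1).

We also record the following consequence. If at most one flat contributes
to the coefficient of $t^{\ell+j}$ in $U^\lambda$, then at most one layer
of $\Omega_j$ has cohomology. In that case $P^\lambda$ and $U^\lambda$ have
the same coefficient of $t^{\ell+j}$.

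(2) By (\ref{sep}), Proposition~\ref{shift} applies to every $X$ with
$\lambda_X\in\N$. This gives the formula for $b_X$.

Fix $j$. Call $X$ {\bf active} for $(\lambda,j)$ if $\lambda_X\in\N$, the
integer $m=\lambda_X-j$ lies between $0$ and $\dim X$, and $T_X^m\ne0$.
Only active flats contribute to $t^{\ell+j}$, so we may suppose that there
are at least two of them.

No two active flats are comparable. Indeed, $\deg h_X<\dim X$ for
$X\ne\{0\}$, because $\sum_{Y\ge X}\mu(X,Y)=0$. If $X<Y$ were both active,
we would get
\[
\lambda_Y+r(Y)\le\ell+j\le\lambda_X+r(X)+\deg h_X<\lambda_X+\ell,
\]
contrary to (\ref{sep}). In particular $V$ is not active. Applying
(\ref{sep}) to $V<X$ for an active $X$ gives
$\ell\le\lambda_X+r(X)\le\ell+j$, so $j\ge0$.

Choose a large integer $N$. For each active $X$, let $\lambda(X)$ be
obtained by adding $N$ to the weights of $\Delta_X$, and put
$j(X)=j+N|\Delta_X|$. Then
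\[
\lambda(X)_Y-j(X)=\lambda_Y-j-N\,|\Delta_X\setminus\Delta_Y| .
\]
Let $Y$ be active for $(\lambda(X),j(X))$. The displayed number lies in
$\{0,\dots,\ell\}$, which forces $Y\ge X$ since $N$ is large. Then
$\lambda_Y-j\in\N$, so $\lambda_Y\in\N$ and $Y$ is active for
$(\lambda,j)$. Hence $Y=X$. Thus $X$ is the only active flat for
$(\lambda(X),j(X))$.

Consider the chain map
\[
\psi:\Omega^\lambda_j\longrightarrow
\bigoplus_{X\text{ active}}\Omega^{\lambda(X)}_{j(X)}
\]
whose components are the multiplications by $Q_X^{-N}$. It preserves the
filtration $F_m$. Multiplication by $Q_X^{-N}$ acts on $B\otimes G$
naturally in $G$, so $\psi$ induces maps on the layers. On
$B\otimes I_Y=B(Y)$, its $X$-component is multiplication by $Q_X^{-N}$ if
$Y\ge X$, and is zero otherwise.

Since active flats are incomparable, the map induced on the cohomology of
each layer is diagonal. Its diagonal entries are the isomorphisms of
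Proposition~\ref{shift}, tensored with $T_X^m$. Therefore $\psi$ is a
quasi-isomorphism. Each summand of its target has a single active flat $X$,
so its cohomology is that of one layer. By Proposition~\ref{shift} again,
this is the contribution of $X$ to $U^\lambda$. Hence
$P^\lambda=U^\lambda$. \qed

\bigskip
\noindent
{\em Proof of Corollary~\ref{free}.}
For $X\ne V$, decompose $\Delta_X$ into indecomposable parts
$\Delta_{X_1},\dots,\Delta_{X_s}$. The flats $X_i$ are dense, and
$B(X)\simeq B(X_1)\otimes\dots\otimes B(X_s)$ as complexes. If
$\lambda_{X_1}\notin\N$, then $B(X_1)$ is acyclic in every level, and so is
$B(X)$. Under the hypothesis of the corollary we thus have $U^\lambda=h_V$.
Theorem~\ref{betti}(1) gives $P^\lambda=h_V$, so $C^\lambda$ is free. The
description of a basis follows from Theorem~\ref{gen}.

Conversely, let $X$ be minimal among the dense flats with
$\lambda_X\in\N$, and replace $\Delta$ by $\Delta_X$. The same argument
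gives
\[
U^\lambda=h_V(t)+t^{\lambda_X+\ell}\,b_X(q),\qquad \deg h_V<\ell .
\]
Only $X$ contributes to $t^{\lambda_X+\ell}$, so $b_X(q)$ is also the
coefficient of this power in $P^\lambda$. By Proposition~\ref{euler},
$B(X)_{\lambda_X}$ is the direct sum of $\bar B$ and a shift of $\bar B$,
and $\chi(\bar B)\ne0$. Thus $b_X$ is a nonzero multiple of $1+q$, and the
module is not free. \qed

\bigskip
\noindent
{\em Proof of Corollary~\ref{large}.}
In both cases, if $X<Y$ and $\lambda_X,\lambda_Y\in\N$, then
$\lambda_Y-\lambda_X$ is an integer greater than $\ell-2$. Since
$r(Y)\ge1$, condition (\ref{sep}) holds. For integer weights,
multiplication by $\prod_{\alpha\in\Delta_X}\alpha^{\lambda_\alpha}$
identifies $H^p(M_X,\lambda)$ with $H^p(M_X,0)$. The latter has dimension
$\sum_{Y\le X,\,r(Y)=p}|\mu(Y)|$, by Proposition~\ref{shift} with zero
weights. For the number of generators, put $q=0$ and $t=1$, and note that
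$h_X(1)=|\mu(X,\{0\})|$. \qed

\bigskip
\noindent
{\em Proof of Theorem~\ref{no}.}
(1) Take $\alpha_i=x-a_iz$ and $\alpha'_i=y-c_iz$ for $i=1,2,3$, where the
$a_i$ are distinct and the $c_i$ are distinct. The lattice does not depend
on these numbers. In codimension two it has nine double flats and two
triple flats. Give $\alpha_i$ and $\alpha_i'$ the weight $\nu_i$, where
$(\nu_1,\nu_2,\nu_3)=(\frac13,\frac13,-\frac23)$. The dense flats have
weights $\frac13$, $-\frac23$ and $0$, so Theorem~\ref{gen} applies.

The degree two part of $AO$ has dimension $13$. The number of generators of
degree two is therefore $13-(12-e)=1+e$, where $e$ is the dimension of the
space of solutions of
\[
\sum_i\frac{\theta_{w_i}}{\alpha_i}+\sum_k\frac{\theta_{w'_k}}{\alpha'_k}=0,
\qquad w_i\in\ker\alpha_i,\quad w_k'\in\ker\alpha_k' .
\]
Write $w_i=\nu_i(a_is_i,t_i,s_i)$ and $w'_k=\nu_k(t'_k,c_ks'_k,s'_k)$. The
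components at the double flats vanish if and only if
\[
t_i-c_ks_i=a_is'_k-t'_k\qquad\text{for all }i,k .
\]
The common value then has the form $f_0+f_1a_i+f_2c_k+\gamma a_ic_k$, and
the four coefficients parametrize the solutions. In particular
$s_i=-f_2-\gamma a_i$. The component at the first triple flat is
\[
\sum_{i<k}\frac{\nu_i\nu_k(a_i-a_k)(s_i-s_k)}{\alpha_i\alpha_k}
=-\gamma\sum_{i<k}\frac{\nu_i\nu_k(a_i-a_k)^2}{\alpha_i\alpha_k}.
\]
Up to a scalar, the only relation among these three fractions is
$\sum(a_i-a_k)/(\alpha_i\alpha_k)=0$, summed over
$(i,k)=(1,2),(2,3),(3,1)$. So the component vanishes if and only if
$\gamma=0$ or $\nu_i\nu_k(a_i-a_k)$ takes the same value on these three
pairs. The latter condition means $a_1+a_2=2a_3$. The second triple flat is
treated in the same way. Hence there are five generators of degree two if
$a_1+a_2=2a_3$ and $c_1+c_2=2c_3$, and four otherwise.

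(2) Let any three of $\alpha_1,\dots,\alpha_6$ be independent, and let all
weights be $1$. By (\ref{known}), the $21$ fractions
$1/(\alpha_i\alpha_k)$ with $i\le k$ form a basis of the degree two part of
$C$. We have
\[
\sum_i\nabla_{w_i}\frac1{\alpha_i}
=\sum_{i<k}\frac{\alpha_k(w_i)+\alpha_i(w_k)}{\alpha_i\alpha_k}
\qquad(w_i\in V).
\]
By duality, the number of generators of degree two is $6+e$. Here $e$ is
the dimension of the space of symmetric matrices $(c_{ik})$ with zero
diagonal such that $\sum_kc_{ik}\alpha_k=0$ for all $i$.

Let $W\subset\K^6$ be the three-dimensional space of linear relations among
the $\alpha_i$, and let $g_1,\dots,g_6\in W^*$ be the coordinate functions.
Symmetric matrices with rows in $W$ are the quadratic forms on $W^*$, and
$c_{ii}$ is the value of the form at $g_i$. So $e$ is the dimension of the
space of conics through the six points $g_i$. By Gale duality, every
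configuration of six points in the plane with no three collinear arises in
this way. Both $e=0$ and $e=1$ therefore occur. \qed

\begin{remark}
Two questions are not settled here. First, for weights outside the ranges
of Theorem~\ref{gen} and Theorem~\ref{betti}(2), we prove only the bound
$P^\lambda\le U^\lambda$. In Theorem~\ref{no}(2) all the local systems are
trivial, so their cohomology cannot determine the difference. Second,
Corollary~\ref{free} characterizes the simultaneous freeness of all the
$C^\lambda(\Delta_X)$, and not the freeness of $C^\lambda$ alone. The two
properties differ. For three lines in a plane with weights
$0,\frac13,\frac13$, we have $U^\lambda=1+t+(1+q)t$. The map
$v\mapsto\theta_v$ is injective, so there is no relation of degree one, and
$C^\lambda$ is free.
\end{remark}

\end{document}
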